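\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Triangles and the \texorpdfstring{\lowercase{$h$}}{h}-vectors
  of rank 3 matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof that the $h$-vector of every
matroid of rank 3 is a pure $O$-sequence, a case of Stanley's
conjecture first settled by H\`a, Stokes and Zanello. We use an order
ideal introduced by Klee and Samper, who established its purity with
the help of a computer. Viewing a basis as a triangle, we deduce all
the required properties of this order ideal from the fact that two
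points lie on exactly one line. The proof needs no induction, no
inequality on $h$-vectors, and no result on pure $O$-sequences.
\end{abstract}

\maketitle

\section{Introduction}

The independent sets of a matroid form a simplicial complex, and it is
a classical problem to understand the $h$-vectors of these complexes.
In 1977, Stanley showed that such a vector always counts, degree by
degree, the monomials of some order ideal. He also predicted that the
order ideal can be taken to be pure:

\begin{conjecture}[\cite{St}]\label{conj:stanley}
Every matroid complex has a pure $O$-sequence as its $h$-vector.
\end{conjecture}

The conjecture is known for several families, among them cographic,
paving and cotransversal matroids; see \cite{Oh} for a recent account.
In rank 3 it was first proved by H\`a, Stokes and Zanello \cite{HSZ},
by an induction on links and deletions that relies on the Interval
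Property of \cite{BMMNZ} and on the Brown--Colbourn inequalities
\cite{BC}. De Loera, Kemper and Klee \cite{DKK} found a much shorter
argument. They express $h_1$ and $h_2$ through the sizes of the
parallel classes, bound $h_3$ from above by counting and from below by
\cite{BC}, construct an order ideal for each bound, and interpolate
between the two. Klee and Samper \cite{KS} then treated ranks 3 and 4.
They decompose the $h$-vector by means of a lexicographic shelling,
construct an order ideal by an algorithm, reduce its correctness to
finitely many matroids, and check these by computer. Recently, Oh
\cite{Oh} recovered both ranks from a general theory of relaxed
coparking functions.

The purpose of this note is to prove the rank 3 case directly from the
definitions. The order ideal we use is not new: up to the breaking of
ties, it is the output of \cite[Algorithm~4.2]{KS}, and the idea of
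sorting bases according to their part outside a fixed basis also comes
from \cite{KS}. Our contribution is the proof that it works. We
describe the order ideal by a single rule, which we read in terms of
the corners and sides of a triangle. The shelling is then replaced by
a count of edges, and the finite reduction and the computer check by
one observation on the sides of the triangle (Lemma~\ref{lem:side}).
In contrast with \cite{DKK,HSZ}, we never have to estimate $h_3$, and
the same construction serves for all matroids of rank 3, including
cones.

\section{Definitions and preliminary facts}

Here we fix our notation and recall the little matroid theory we need,
all of which can be found in \cite[Chapter~1]{Ox}.

\subsection*{Matroid complexes and lines}
Throughout, $\Delta$ is the complex of independent sets of a matroid
of rank 3 on a finite set $V$. Its facets are the \emph{bases}. Loops
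belong to no face, so we discard them and call the elements of $V$
\emph{vertices}. Two vertices are \emph{parallel} if they are equal or
do not form a face; this is an equivalence relation. A \emph{line} is
a flat of rank 2, and every line is a union of parallel classes. Two
nonparallel vertices $e,f$ lie on exactly one line, written
$\overline{ef}$, and $\{e,f,g\}$ is a basis if and only if
$g\notin\overline{ef}$.

\subsection*{\texorpdfstring{$h$}{h}-vectors and pure
  \texorpdfstring{$O$}{O}-sequences}
Let $f_{i-1}$ be the number of faces of $\Delta$ with $i$ elements.
The \emph{$h$-vector} $h(\Delta)=(h_0,h_1,h_2,h_3)$ is defined by
$\sum_i h_it^i=\sum_i f_{i-1}t^i(1-t)^{3-i}$. Equivalently,
\begin{equation}\label{eq:h}
h_0=1,\qquad h_1=f_0-3,\qquad h_2=f_1-2f_0+3,\qquad
h_0+h_1+h_2+h_3=f_2.
\end{equation}

An \emph{order ideal} is a finite nonempty set of monomials that is
closed under taking divisors. It is \emph{pure} if its maximal
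elements under divisibility share one degree. A \emph{pure
$O$-sequence} is a sequence whose $i$-th entry is the number of
monomials of degree $i$ in some fixed pure order ideal. Trailing zeros
are ignored.

\subsection*{The triangle of a basis}
Fix a basis $B$, and set $N=V\setminus B$. We call the three elements
of $B$ the \emph{corners}, and the three lines through two corners the
\emph{sides}. Two sides meet exactly in the parallel class of their
common corner, and this class misses the third side. Hence each
$e\in N$ is of exactly one of the following types:
\begin{itemize}
\item a \emph{twin}, which is parallel to a corner and lies on two
  sides;
\item a \emph{side vertex}, which lies on exactly one side;
\item an \emph{interior vertex}, which lies on no side.
\end{itemize}

For $I\subseteq N$, let $\beta(I)$ be the number of bases $F$ with
$F\setminus B=I$. If $I$ is not a face, then $\beta(I)=0$. If $I$ is
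empty or a basis, then $\beta(I)=1$. For a vertex $e$, and for a face
$\{e,f\}$, the description of bases by lines gives
\begin{equation}\label{eq:beta}
\beta(\{e\})=\#\{\text{sides not containing } e\},\qquad
\beta(\{e,f\})=\#\{\text{corners not on } \overline{ef}\}.
\end{equation}
Both numbers lie between 1 and 3.

\section{The order ideal of a triangle}

In this section, we define a set of monomials and show that it is an
order ideal with the right number of elements in each degree.

Choose a total order on $N$ in which \emph{the side vertices come
first and the twins come last}. Take a variable $x_e$ for each
$e\in N$; the \emph{support} of a monomial is the set of indices of
its variables. For each face $I\subseteq N$, list the monomials of
degree at most 3 with support $I$ as follows:
\[
\begin{array}{c|c|c|c}
I=\emptyset & I=\{e\} & I=\{e<f\} & I=\{e,f,g\}\\[2pt] \hline
\rule{0pt}{15pt}1 & x_e,\ \ x_e^2,\ \ x_e^3 &
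x_ex_f,\ \ x_e^2x_f,\ \ x_ex_f^2 & x_ex_fx_g
\end{array}
\]
Let $X$ be the set obtained by \emph{taking the first $\beta(I)$
monomials of each list}. By \eqref{eq:beta}, this means the following.
\begin{enumerate}
\item[(a)] A squarefree monomial is in $X$ if and only if its support
  is a face.
\item[(b)] We have $x_e^2\in X$ if and only if $e$ is not a twin, and
  $x_e^3\in X$ if and only if $e$ is interior.
\item[(c)] For $e\neq f$, we have $x_e^2x_f\in X$ if and only if
  $\{e,f\}$ is a face and either $\overline{ef}$ contains no corner,
  or it contains exactly one corner and $e<f$.
\end{enumerate}

\begin{lemma}\label{lem:ideal}
The set $X$ is an order ideal.
\end{lemma}

\begin{proof}
By (a) and (b), we only have to show that $e$ is not a twin when
$x_e^2x_f\in X$ and $e\ne f$. Suppose it is. Then $\overline{ef}$
contains a corner, so by (c) it contains exactly one, and $e<f$. Since
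twins come last, $f$ is also a twin, and it is not parallel to $e$.
Thus $\overline{ef}$ contains two corners, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
For each $i\le 3$, the set $X$ has exactly $h_i$ monomials of degree
$i$.
\end{lemma}

\begin{proof}
Since $f_0=|N|+3$, this is clear from \eqref{eq:h} for $i\le 1$. Let
$p$ be the number of two-element faces contained in $N$, and let $q$
be the number of vertices of $N$ that are not twins. By (a) and (b),
$X$ has $p+q$ monomials of degree 2. A twin forms a face with exactly
two corners, and any other vertex of $N$ with all three. Hence
$f_1=3+(2|N|+q)+p$, and \eqref{eq:h} gives $h_2=p+q$. Finally,
\[
|X|=\sum_{I\subseteq N}\beta(I)=f_2=h_0+h_1+h_2+h_3,
\]
which forces the case $i=3$.
\end{proof}

\section{Stanley's conjecture in rank 3}

It remains to prove that $X$ is pure. This rests on the next lemma.

\begin{lemma}\label{lem:side}
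Suppose the support of $u\in X$ is contained in a side $L$. Then
$\deg u\le 2$, and $ux_g\in X$ for every $g\in N\setminus L$.
\end{lemma}

\begin{proof}
The side $L$ contains two corners, no interior vertex and no basis.
Hence, by (a)--(c), either $u$ is squarefree of degree at most 2, or
$u=x_e^2$ for a side vertex $e$. In the first case, adding $g$ to the
support of $u$ yields a face, so $ux_g\in X$ by (a).

Now let $u=x_e^2$. The only side through $e$ is $L$, so
$\overline{eg}$ is not a side and contains at most one corner. If
$e<g$, we are done by (c). If $g<e$, then $g$ is also a side vertex,
lying on a side $L'\neq L$. The line $\overline{eg}$ meets $L$ only in
the parallel class of $e$, and $L'$ only in that of $g$. Neither class
contains a corner, while every corner lies on $L$ or $L'$. So
$\overline{eg}$ contains no corner, and (c) applies again.
\end{proof}

We can now prove the theorem of H\`a, Stokes and Zanello.

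\begin{theorem}\label{thm:main}
The $h$-vector of every matroid complex of rank 3 is a pure
$O$-sequence.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:ideal} and~\ref{lem:count}, it suffices to show
that $X$ is pure.

Assume first that no side contains $N$. We show that no $u\in X$ of
degree at most 2 is maximal. If the support of $u$ lies in a side,
this follows from Lemma~\ref{lem:side}. Otherwise, either $u$ is a
power of $x_e$ with $e$ interior, and $u$ divides $x_e^3\in X$; or
$u=x_ex_f$, where $e<f$ and $\overline{ef}$ is not a side, and $u$
divides $x_e^2x_f\in X$.

Assume now that some side contains $N$. By Lemma~\ref{lem:side}, $X$
has no monomial of degree 3. So purity can fail only if $X$ contains
both a maximal variable $x_e$ and a monomial of degree 2. But if $x_e$
is maximal, then by (a) and (b), $e$ is a twin and all of $N$ is
parallel to $e$. In that case, again by (a) and (b), $X$ has no
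monomial of degree 2.
\end{proof}

\begin{example}
Let $B=\{a,b,c\}$ and $N=\{e,g\}$, and let the only dependent sets
with at most three elements be $\{a,b,e\}$ and $\{c,e,g\}$. Then $e$
is a side vertex, $g$ is interior, and $\overline{eg}$ contains
exactly one corner. The maximal monomials of $X$ are $x_e^2x_g$ and
$x_g^3$, and $h(\Delta)=(1,2,3,2)$. The order on $N$ matters here:
with $g<e$, we would obtain $x_ex_g^2$ in place of $x_e^2x_g$, and
$x_e^2$ would be maximal.
\end{example}

\begin{remark}
Adding a coloop to a matroid raises its rank by one and only appends a
zero to its $h$-vector. Therefore Theorem~\ref{thm:main} also contains
Conjecture~\ref{conj:stanley} in ranks less than 3.
\end{remark}

\begin{remark}
Avoiding the Brown--Colbourn bound $h_3\geq h_2-h_1+1$ also avoids some
exceptional cases. The bound can fail for cones, and even when it
holds, its extreme value need not give a pure $O$-sequence. For
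instance, replace one element of the uniform matroid $U_{3,4}$ by
$s\ge 4$ parallel elements. The $h$-vector is $(1,s,s,s)$, and the
bound corresponds to $(1,s,s,1)$, which is not pure because a cubic
monomial involves at most three variables. An interpolation starting
from this bound must treat such matroids separately.
\end{remark}

We close with a word on higher rank. The argument above is short
because, once the supports and degrees of the monomials are
prescribed, the only choice left is between $x_e^2x_f$ and $x_ex_f^2$,
and one total order makes all these choices correctly. In rank 4 there
are more choices to coordinate. It would be interesting to know
whether the position of the vertices relative to a tetrahedron leads
to a comparably direct proof of the rank 4 theorem of \cite{KS}.

\end{document}
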